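\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}{\bar\rho}
\newcommand{\bw}{\bar w}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Uniform Stability and Dispersive Instability]{Uniform-in-Time Stability and Dispersive Instability\\ of Steady States of the Compressible Euler--Riesz Equations\\ with General Pressure Laws}
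\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrillo, Charles, Chen, and Yuan proved that a minimizer of the free energy of the attractive Euler--Riesz equations is stable if it is unique, and they obtained a finite-time relative entropy bound for a restricted class of polytropes. We remove the uniqueness hypothesis and make the bound uniform in time. For every Riesz exponent $\alpha\in(0,n)$ and every increasing pressure law with power-like behavior at the vacuum, each minimizer is orbitally stable for all but countably many admissible masses. For almost every such mass, the relative entropy modulo translations stays below a constant times its initial value for all time. Under a convexity condition, satisfied by all mass-subcritical polytropes, the minimizer is unique and no mass is exceptional. Without that condition, uniqueness can fail. For mass-critical and mass-supercritical polytropes, we show that weak solutions below the ground state spread at linear speed, and we give their rate of decay.
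\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the attractive compressible Euler--Riesz equations (CEREs)
\begin{equation}\label{eq}
\begin{cases}
\partial_t\rho+\operatorname{div}\M=0,\\[1mm]
\partial_t\M+\operatorname{div}\Big(\dfrac{\M\otimes\M}{\rho}\Big)+\nabla p(\rho)=\rho\nabla K*\rho,
\end{cases}
\qquad K(x)=\frac{|x|^{-\alpha}}{\alpha},
\end{equation}
for the density $\rho$ and the momentum $\M$ in $\R^n$, with $n\ge2$ and $\alpha\in(0,n)$. The case $\alpha=n-2$ is the Euler--Poisson model of a gaseous star. Throughout,
\[
\beta:=\frac\alpha n,\qquad \gamma_c:=1+\beta .
\]
For the polytropic law $p=a_0\rho^\gamma$, the exponent $\gamma_c$ is mass-critical.

Rein \cite{Rein} proved that a minimizer of the Euler--Poisson free energy is stable provided it is unique up to translations, and he asked whether minimizers are unique or at least isolated; see also Schaeffer \cite{Sch}. Carrillo--Charles--Chen--Yuan \cite[Theorem 2.9]{CCCY} extended this conditional result to CEREs with general pressure laws. They also proved a relative entropy estimate $\E(t)\le C_T\E(0)$ on finite time intervals \cite[Theorem 2.11]{CCCY}. It requires a polytropic law with
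\begin{equation}\label{oldrange}
\alpha<n-1,\qquad \max\Big\{\gamma_c,\frac{3n}{3n-2(\alpha+1)}\Big\}<\gamma\le2,
\end{equation}
a local entropy inequality, and higher integrability of the solution. Chen--Yuan \cite{CY} have since obtained finite-time estimates of this kind for rotating stars. Whether the excess free energy controls the distance to the minimizer is left open in \cite[Remark 2.15]{CCCY}.

Several cases of these questions are understood. For the Euler--Poisson equations in $\R^3$, Lieb--Yau \cite{LY} proved uniqueness for white dwarfs, and Lin--Wang--Zhu \cite{LWZ} derived nonlinear stability from a linear stability criterion. For polytropes with Riesz interaction, uniqueness was obtained for $\alpha\ge n-2$ in \cite{CCH,CGHMV} and for $\gamma\ge2$ in \cite{DYY}. We know of no earlier proof for $\alpha<n-2$ and $\gamma_c<\gamma<2$. Carlen--Lewin--Lieb--Seiringer \cite{CLLS} proved a quadratic lower bound on the excess energy for polytropes with $\alpha\ge n-2$ and $\gamma\le2$, and posed the cases $\alpha<n-2$ and $\gamma>2$ as an open problem. For $\gamma\ge2$, Deng \cite{Deng} gave a Wasserstein bound for competitors supported in a ball of the same radius as the minimizer.

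There are two main difficulties. A general pressure law has no scaling symmetry, and minimizers need not be unique. Moreover, the usual proof of radial nondegeneracy rests on the monotonicity formula of \cite{FLS}, which needs both $\alpha\ge n-2$ and a monotone linearized potential.

We avoid that formula. We show that a null direction of the second variation that preserves both the mass and the potential energy must be a translation, for every $\alpha$ and every pressure law in our class. The minimal energy is, after a change of variables, a concave function of the mass. At its points of twice differentiability, the excess energy controls the deviation of the potential energy. These two facts yield stability, uniformly in time, for almost every mass (Theorem \ref{main}). To reach every mass, we prove that the Riesz energy is a concave functional of the $\beta$th power of the height function of the density, in the form of the tangent inequality \eqref{tangent}. This gives uniqueness for all $\alpha\in(0,n)$ and $\gamma>\gamma_c$ (Theorem \ref{unique}).

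For $\frac{2n}{2n-\alpha}<\gamma<\gamma_c$, \cite[Theorem 2.8]{CCCY} shows that the support of a classical solution below the ground state is unbounded along a sequence of times; for the Euler--Poisson equations, see Cheng--Cheng--Lin \cite{CCL}. We prove linear spreading for weak solutions and a decay rate for the density (Theorem \ref{disp}).

Several tools are borrowed. The height function is due to Delgadino--Yan--Yao \cite{DYY}, who interpolate it linearly; Jiang--Zeng--Zhou \cite{JZZ} use it for powers of solutions in one dimension. The compactness argument follows Bianchi--Egnell \cite{BE}, and Legendre duality is used for the Euler--Poisson equations in \cite{LWZ}. Counting nodal domains of an extension is an idea of Frank--Lenzmann \cite{FL}. The use of cumulative masses for $\alpha<n-2$ is related to the comparison principle of Kim--Yao \cite{KY}. The decay estimate uses a pseudo-conformal identity as in \cite{Per}.

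Section \ref{sec2} states the results. Section \ref{sec3} treats uniqueness and nonuniqueness, Section \ref{sec4} stability, and Section \ref{sec5} instability.

\section{Preliminaries and Main Theorems}\label{sec2}

\subsection{Steady States of CEREs}
Let $h(\rho)=\rho\int_0^\rho p(s)s^{-2}\dd s$, so that $\rho h'-h=p$ and $h''=p'/\rho$. Set
\[
D(\phi,\psi)=\int\phi\,K*\psi,\qquad P(\phi)=\tfrac12D(\phi,\phi),\qquad U(\rho)=\int h(\rho),\qquad \G=U-P .
\]
The form $D$ is positive definite. For $q>\frac{2n}{2n-\alpha}$, the Hardy--Littlewood--Sobolev (HLS) and H\"older inequalities give
\begin{equation}\label{HLS}
P(\phi)\le C\|\phi\|_1^{2-\frac{q\beta}{q-1}}\|\phi\|_q^{\frac{q\beta}{q-1}} .
\end{equation}
We write $C_*/(2\alpha)$ for the best constant when $q=\gamma_c$. The following conditions on $p$ will be used.
\begin{itemize}
\item[(P1)] $p\in C([0,\infty))\cap C^1((0,\infty))$, $p(0)=0$, $p'>0$ on $(0,\infty)$, and the interval $\I$ of \emph{admissible} masses $M$, defined by
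\[
2n\limsup_{\rho\to0}\frac{p(\rho)}{\rho^{\gamma_c}}<C_*M^{1-\beta}<2n\liminf_{\rho\to\infty}\frac{p(\rho)}{\rho^{\gamma_c}},
\]
is not empty.
\item[(P2)] $C^{-1}\rho^{\gamma_1-1}\le p'(\rho)\le C\rho^{\gamma_1-1}$ on $(0,1]$, where $\gamma_1>1$ and $(\gamma_1-1)(\alpha+1-n)<1$.
\item[(P3)] $p\in C^2((0,\infty))$, $\rho p''>\beta p'$ on $(0,\infty)$, and $\liminf_{\rho\to0}\rho p''/p'>\beta$.
\end{itemize}
The admissible masses are those of \cite{CCCY}. The upper bound on $\gamma_1$ in (P2) is void for $\alpha\le n-1$; for $\alpha>n-1$, see Remark \ref{range}.

Assume (P1). Let $X_M=\{\rho\ge0:\|\rho\|_1=M,\ U(\rho)<\infty\}$ and $g(M)=\inf_{X_M}\G$. Let $f$ be the inverse of $h':[0,\infty)\to[0,\infty)$, extended by zero to the negative axis. We use the following known facts for $M\in\I$; see Lions \cite[Theorem II.2, Corollary II.1]{Lions} and \cite[Theorem 2.3, \S5.1]{CCCY}.

\smallskip
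\emph{One has $-\infty<g(M)<0$. Every minimizing sequence has a subsequence that, after translations, converges in $L^1\cap L^{\gamma_c}$ to a minimizer. Every minimizer is a translate of a radially nonincreasing minimizer $\br$, and for some $\mu\ge0$,}
\begin{equation}\label{EL}
\br=f(\bw),\qquad \bw:=K*\br-\mu .
\end{equation}

Let $\cS_M$ be the set of radially nonincreasing minimizers. A \emph{radial equilibrium} is any nonzero, bounded, compactly supported, radially nonincreasing solution of \eqref{EL} with $\mu>0$. For a radial equilibrium, or a translate $T^y\br=\br(\cdot+y)$ of one, set
\[
H(\rho\mid\br)=\int\big(h(\rho)-h(\br)-\bw(\rho-\br)\big)\ge0 .
\]
This is the functional $H_\mu$ of \cite{CCCY}; for equal masses it is their $d(\rho,\br)$. Expanding $P$ gives, with $M=\|\br\|_1$,
\begin{equation}\label{deficit}
\df(\rho):=\G(\rho)-\G(\br)+\mu(\|\rho\|_1-M)=H(\rho\mid\br)-P(\rho-\br).
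\end{equation}

Let $\cN$ be the set of $M\in\I$ at which $g$ is not differentiable. We call $M\in\I\setminus\cN$ \emph{regular} if, for some $C$ and all $M'$ near $M$,
\begin{equation}\label{regular}
g(M')\ge g(M)+g'(M)(M'-M)-C(M'-M)^2 .
\end{equation}

\subsection{Weak Solutions of CEREs}
Write $E_{\rm k}(t)=\frac12\int|\M|^2/\rho$ and $E(t)=E_{\rm k}(t)+\G(\rho(t))$.

\begin{definition}\label{sol}
A \emph{finite-energy solution} is a distributional solution $(\rho,\M)$ of the Cauchy problem for \eqref{eq} on $[0,\infty)$, with data $(\rho_0,\M_0)$ of finite mass, kinetic energy, and internal energy, such that $\rho\ge0$, the functions $\rho$, $h(\rho)$, $|\M|^2/\rho$ belong to $L^\infty(0,T;L^1)$ for every $T$, and $E(t)\le E(0)$ for a.e.\ $t$. The force acts on a test field $\psi$ in the symmetrized form $\frac12\iint\nabla K(x-y)\cdot(\psi(x)-\psi(y))\rho(x)\rho(y)$.
\end{definition}

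The stability theorems do not use the momentum equation. In particular, they apply to all solutions in the sense of \cite[Definition 2.17]{CCCY}, including the spherically symmetric ones constructed there. The relative entropy is
\[
\E(t\mid\br)=E_{\rm k}(t)+H(\rho(t)\mid\br).
\]

\subsection{Stability of Steady States}

\begin{theorem}[Stability for General Pressure Laws]\label{main}
Let $\alpha\in(0,n)$, and assume {\rm(P1)--(P2)}. Then $\cN$ is at most countable, and almost every $M\in\I$ is regular. Let $M\in\I\setminus\cN$ and $\br\in\cS_M$.
\begin{enumerate}
\item[(a)] The set $\cS_M$ is finite. For every $\ve>0$ there is $\delta>0$ such that every finite-energy solution with $\E(0\mid\br)\le\delta$ satisfies $\inf_y\E(t\mid T^y\br)\le\ve$ for a.e.\ $t>0$.
\item[(b)] The mass $M$ is regular if and only if there is $c>0$ with
\begin{equation}\label{coercive}
\G(\rho)-g(M)\ge c\min_{\tilde\rho\in\cS_M}\inf_{y\in\R^n}H(\rho\mid T^y\tilde\rho)\qquad\text{for all }\rho\in X_M .
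\end{equation}
\item[(c)] If $M$ is regular, there are $\delta,C>0$ such that every finite-energy solution with $\E(0\mid\br)\le\delta$ satisfies, for a.e.\ $t>0$,
\begin{equation}\label{uniform}
\inf_{y\in\R^n}\E(t\mid T^y\br)\le C\,\E(0\mid\br),\qquad \E(t\mid\br)\le C(1+t)^2\,\E(0\mid\br).
\end{equation}
If $\sup\I=\infty$, then $\delta$ may be any positive number, with $C$ depending on $\delta$.
\end{enumerate}
\end{theorem}

The solution need not be symmetric or have mass $M$. A mass with a unique minimizer never lies in $\cN$ (Lemma \ref{basic}). So under (P2), part (a) covers every mass to which \cite[Theorem 2.9]{CCCY} applies; the distances are compared in Remark \ref{norms}. The factor $(1+t)^2$ is optimal. Indeed, the traveling wave $\rho=\br(x-vt)$, $\M=v\rho$ has $\E(0\mid\br)=M|v|^2/2$, while $\E(t\mid\br)\ge c|v|^2t^2$ for $|v|t\le1$ by \eqref{L1} below.

\begin{theorem}[Uniqueness and Regularity of Every Mass]\label{unique}
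Let $\alpha\in(0,n)$, assume {\rm(P1)}, and suppose that $p'(\rho)\rho^{-\beta}$ is strictly increasing. Then, for every $M\in\I$, there is exactly one radial equilibrium of mass $M$, and its translates are the minimizers of $\G$ on $X_M$. If {\rm(P3)} holds, every $M\in\I$ is regular.
\end{theorem}

For $n=3$ and $\alpha=1$, the hypothesis says that $h'(s^3)$ is strictly convex in $s$, a condition that goes back to \cite{LY}. The white dwarf law satisfies (P1)--(P3), since $p'$ is a multiple of $\rho^{2/3}(1+b\rho^{2/3})^{-1/2}$ with $b>0$. For polytropes the two theorems give the following.

\begin{corollary}\label{poly}
Let $p=a_0\rho^\gamma$ with $\gamma>\gamma_c$ and $\alpha\in(0,n)$. For every $M>0$ there is exactly one radial equilibrium $\br$ of mass $M$. If $(\gamma-1)(\alpha+1-n)<1$, then \eqref{coercive} holds, and \eqref{uniform} holds for all finite-energy solutions, with $C$ depending only on $\br$, the equation, and an upper bound for $\E(0\mid\br)$.
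\end{corollary}

Polytropic steady states with $\gamma>\gamma_c$ are radially nonincreasing up to translation \cite{CHMV}. Hence Corollary \ref{poly} contains \cite[Theorem 2.11]{CCCY}, without \eqref{oldrange}, the local entropy inequality, or the higher integrability. Also $H(\rho\mid\br)\ge c\|\rho^{\gamma/2}-\br^{\gamma/2}\|_2^2$, so \eqref{coercive} extends the free energy estimate of \cite{CLLS} to the cases $\alpha<n-2$ and $\gamma>2$, within the range of the corollary.

For general pressure laws, the uniqueness assumed in \cite{CCCY} can fail.

\begin{proposition}\label{nonunique}
For every $\alpha\in(0,n)$ there is a convex $p\in C^\infty([0,\infty))$ satisfying {\rm(P1)--(P2)} with $\I=(0,\infty)$, and a mass $M\in\cN$ for which $\cS_M$ has at least two elements.
\end{proposition}

We do not decide whether each individual minimizer is stable when $M\in\cN$.

\subsection{Instability of Steady States}
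Let $p=a_0\rho^\gamma$, and set
\[
\nu=n(\gamma-1),\qquad Q=\nu U-\alpha P,\qquad E_*(M)=\inf\{\G(\varrho):\varrho\in X_M,\ Q(\varrho)=0\}.
\]

\begin{theorem}[Dispersion Below the Ground State]\label{disp}
Let $(\rho,\M)$ be a finite-energy solution of mass $M>0$ with $|x|^2\rho_0\in L^1$, and let $J(t)=\int|x|^2\rho(t)$. Assume that either
\begin{enumerate}
\item[(i)] $\frac{2n}{2n-\alpha}<\gamma<\gamma_c$, $Q(\rho_0)>0$, and $E(0)<E_*(M)$; or
\item[(ii)] $\gamma=\gamma_c$ and $M<M_c:=(2na_0/C_*)^{1/(1-\beta)}$.
\end{enumerate}
Then $J(t)/t^2$ converges to a limit in $(0,2E(0)]$. If $E(t)$ is nonincreasing, this limit is $2\lim_{t\to\infty}E(t)$, and
\begin{equation}\label{decay}
c\,t^{-\nu}\le\int\rho(t)^\gamma\le C\,t^{-\min\{\nu,2\}}\qquad\text{for a.e. }t\ge1 .
\end{equation}
\end{theorem}

By \cite[Lemma 4.9]{CCCY}, the hypotheses of \cite[Theorem 2.8]{CCCY} give $E(0)+\mu M<\inf\{\G(\varrho)+\mu\|\varrho\|_1:Q(\varrho)=0,\ \varrho\ne0\}$ for some $\mu>0$, and this implies (i). For the classical solutions considered there, the radius of the support therefore satisfies $\liminf_{t\to\infty} R(t)/t\ge\sqrt{2E(0)/M}$. Such data exist arbitrarily near the ground states \cite[Remark 4.10]{CCCY}. We make no claim about other supercritical steady states, should they exist.

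\section{Minimizers of the Free Energy}\label{sec3}

\subsection{Dependence on the Mass}
Assume (P1). By \eqref{HLS} and the definition of $\I$, for each $M_1\in\I$ there are $\theta<1$ and $C$ such that
\begin{equation}\label{sub}
P(\rho)\le\theta U(\rho)+C\qquad\text{whenever }\|\rho\|_1\le M_1 .
\end{equation}
The dilation $\rho^\lambda(x)=\rho(\lambda^{-1/n}x)$ multiplies the mass and $U$ by $\lambda$, and $P$ by $\lambda^{2-\beta}$. Hence, for fixed $M\in\I$,
\begin{equation}\label{Lambda}
g(\lambda M)=\lambda\,\Lambda(\lambda^{1-\beta}),\qquad \Lambda(\tau):=\inf_{X_M}(U-\tau P).
\end{equation}
The function $\Lambda$ is concave. So $g$ is continuous on $\I$, the set $\cN$ is at most countable, and $g$ has a second-order expansion almost everywhere. This proves the first assertion of Theorem \ref{main}.

\begin{lemma}\label{basic}
Let $M\in\I$.
\begin{enumerate}
\item[(a)] Every $\br\in\cS_M$ is a radial equilibrium, and $g(M)+\mu M=(1-\beta)P(\br)$.
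\item[(b)] If $\|\rho_k\|_1\to M$ and $\limsup\G(\rho_k)\le g(M)$, then, up to translations and a subsequence, $\rho_k\to\br\in\cS_M$ in $L^1\cap L^{\gamma_c}$ and $H(\rho_k\mid\br)\to0$.
\item[(c)] $M\notin\cN$ if and only if $P$ is constant on $\cS_M$. In that case $g'(M)=-\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (P1) and \eqref{EL}, $\br\le C(1+(K*\br)^{1/\beta})$. If $\br\in L^q$ with $0<1-\frac1q<\beta$, the HLS inequality gives $\br\in L^{\tilde q}$ with $1-\frac1{\tilde q}=\frac1\beta(1-\frac1q)$. Starting from $q=\gamma_c$, after finitely many steps we have $\br\in L^q$ with $1-\frac1q>\beta$. Then $K*\br$ and $\br$ are bounded.

Differentiating $\G(\lambda\br(\lambda^{1/n}\cdot))$ at $\lambda=1$ gives $\int p(\br)=\beta P(\br)$. Multiplying $h'(\br)=\bw_+$ by $\br$ gives $U(\br)+\int p(\br)=2P(\br)-\mu M$. The stated identity follows, and it shows that $\mu>0$. Since $K*\br\to0$ at infinity, $\br$ has compact support.

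(b) By \eqref{sub}, $U(\rho_k)$ and $P(\rho_k)$ are bounded. So $\rho_k^{\lambda_k}$, with $\lambda_k=M/\|\rho_k\|_1$, is a minimizing sequence, and $\G(\rho_k)\to g(M)$. This gives the convergence in $L^1\cap L^{\gamma_c}$. Then $H(\rho_k\mid\br)\to0$ by \eqref{deficit} and \eqref{HLS}.

(c) For $\br\in\cS_M$, the number $-P(\br)$ is a supergradient of $\Lambda$ at $1$. Applying (b) to minimizers for $\tau\to1^\pm$ shows that both one-sided derivatives of $\Lambda$ at $1$ are of this form. The formula for $g'(M)$ follows from \eqref{Lambda} and (a).
\end{proof}

For any radial equilibrium, $\bw$ is continuous and strictly decreasing in $|x|$. Thus $\br$ is continuous, $\{\br>0\}$ is a ball $B_R$, and $\br$ is strictly decreasing in $|x|$ on $B_R$.

\subsection{Uniqueness}
For $a>0$, let $B[a]$ be the centered ball of volume $1/a$. Set $\mathbf b_a=a\one_{B[a]}$ and $k(a,b)=D(\mathbf b_a,\mathbf b_b)$. Direct differentiation shows that $k\in C^1((0,\infty)^2)$ and
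\begin{equation}\label{dk}
\partial_1k(a,b)=\int_{B[a]}\big(K*\mathbf b_b-(K*\mathbf b_b)|_{\partial B[a]}\big)\ge0 .
\end{equation}

\begin{lemma}\label{balls}
For all $a,b,\bar a,\bar b>0$,
\[
\beta\,k(a,b)\le\bar a^{1-\beta}a^\beta\,\partial_1k(\bar a,\bar b)+\bar b^{1-\beta}b^\beta\,\partial_2k(\bar a,\bar b),
\]
with equality when $(a,b)=(\bar a,\bar b)$.
\end{lemma}

\begin{proof}
Let $j_\ell(s)=\Gamma(\ell+1)(2/s)^\ell J_\ell(s)$ be the normalized Bessel function, so that $j_\ell'(s)=-\frac{s}{2\ell+2}j_{\ell+1}(s)$. The uniform probability measure on the ball of radius $r$ in $\R^n$ has Fourier transform $j_{n/2}(r|\cdot|)$. For a Gaussian kernel, the interaction of two such measures, of radii $r$ and $r'$, is therefore a positive multiple of
\[
\int_0^\infty e^{-\lambda s^2}j_{n/2}(rs)\,j_{n/2}(r's)\,s^{n-1}\dd s .
\]
Its mixed derivative in $(r,r')$ is
\[
\frac{rr'}{(n+2)^2}\int_0^\infty e^{-\lambda s^2}j_{n/2+1}(rs)\,j_{n/2+1}(r's)\,s^{n+3}\dd s .
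\]
Up to a positive factor, this is the Gaussian interaction of the uniform measures on two spheres in $\R^{n+4}$, so it is positive. Since $K$ is a positive superposition of Gaussians, we obtain
\[
k(a,b)+k(a',b')\ge k(a,b')+k(a',b)\qquad\text{for }a<a',\ b<b' .
\]
The function $\tilde k(A,B)=k(A^{1/\beta},B^{1/\beta})$ has the same property and is homogeneous of degree one. Thus $\partial_A\tilde k$ is nondecreasing in $B$ and homogeneous of degree zero, hence nonincreasing in $A$. It follows that $\tilde k(\cdot,1)$ is concave, and so is $\tilde k(A,B)=B\tilde k(A/B,1)$. The claim is the tangent plane inequality for $\tilde k$, combined with Euler's identity.
\end{proof}

Let $\rho\in X_M$ be radially nonincreasing. As in \cite{DYY}, its height function $\eta:(0,M)\to(0,\infty)$ is defined by $\int\min\{\rho,\eta(\sigma)\}=\sigma$. It is convex and increasing, $\eta(0+)=0$, and $\eta'=1/|\{\rho>\eta\}|$ a.e. The layer cake formula gives
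\begin{equation}\label{layer}
\rho=\int_0^M\mathbf b_{\eta'(\sigma)}\dd\sigma,\qquad \int_{\R^n}\Psi(\rho)=\int_0^M\Psi'(\eta(\sigma))\dd\sigma,
\end{equation}
for every nondecreasing, locally absolutely continuous $\Psi$ with $\Psi(0)=0$.

\begin{lemma}\label{height}
Let $\br$ be a radial equilibrium of mass $M$, with height function $\bar\eta$. For every radially nonincreasing $\rho\in X_M$,
\begin{equation}\label{tangent}
P(\rho)\le\frac1\beta\int_0^Mp'(\bar\eta)\Big(\frac{\eta}{\bar\eta}\Big)^\beta\dd\sigma,
\end{equation}
with equality when $\rho=\br$.
\end{lemma}

\begin{proof}
By \eqref{layer}, $P(\rho)=\frac12\iint k(\eta'(\sigma),\eta'(s))\dd\sigma\dd s$. Lemma \ref{balls} and symmetry give
\[
\beta P(\rho)\le\int_0^M(\bar\eta')^{1-\beta}(\eta')^\beta\,\omega\dd\sigma,\qquad \omega(\sigma):=\int_0^M\partial_1k(\bar\eta'(\sigma),\bar\eta'(s))\dd s .
\]
On $B[\bar\eta'(\sigma)]=\{\br>\bar\eta(\sigma)\}$ we have $K*\br=h'(\br)+\mu$. Hence, by \eqref{dk} and \eqref{layer},
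\[
\omega(\sigma)=\int_{\R^n}\big(h'(\br)-h'(\bar\eta(\sigma))\big)_+=\int_\sigma^Mh''(\bar\eta(s))\dd s .
\]
Tonelli's theorem and H\"older's inequality now yield
\[
\beta P(\rho)\le\int_0^Mh''(\bar\eta(s))\int_0^s(\bar\eta')^{1-\beta}(\eta')^\beta\dd\sigma\dd s\le\int_0^Mh''(\bar\eta)\,\bar\eta^{1-\beta}\eta^\beta\dd s .
\]
This is \eqref{tangent}. Each step is an equality for $\eta=\bar\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Set $\xi=\eta^\beta$, $\bar\xi=\bar\eta^\beta$, and $\Theta(\xi)=h'(\xi^{1/\beta})$. Then $\Theta'(\xi)=\frac1\beta p'(\eta)\eta^{-\beta}$, so $\Theta$ is strictly convex. Let $\br$ be any radial equilibrium of mass $M$. For radially nonincreasing $\rho\in X_M$ and $\tau>0$, \eqref{layer} and \eqref{tangent} give
\begin{equation}\label{breg}
(U-\tau P)(\rho)-(U-\tau P)(\br)\ge\int_0^M\big(\Theta(\xi)-\Theta(\bar\xi)-\tau\Theta'(\bar\xi)(\xi-\bar\xi)\big)\dd\sigma .
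\end{equation}
For $\tau=1$, the right side is positive unless $\rho=\br$. Taking $\rho\in\cS_M$ shows that $\rho=\br$, which proves the first assertion.

Assume (P3). Then $\xi\Theta''/\Theta'=\frac1\beta(\eta p''/p'-\beta)\ge c>0$ on $(0,2\sup\bar\xi\,]$. For $\tau$ near $1$, the integrand in \eqref{breg} is therefore minimal at a point $\xi_*$ with $\Theta'(\xi_*)=\tau\Theta'(\bar\xi)$ and $|\xi_*-\bar\xi|\le C|\tau-1|$. By convexity, its minimum is at least
\[
-|\tau-1|\,\Theta'(\bar\xi)\,|\xi_*-\bar\xi|\ge-C(\tau-1)^2 .
\]
By Riesz's rearrangement inequality, $\Lambda(\tau)$ is an infimum over radially nonincreasing densities. Thus
\begin{equation}\label{Lreg}
\Lambda(\tau)\ge\Lambda(1)-(\tau-1)P(\br)-C(\tau-1)^2\qquad\text{for $\tau$ near }1 .
\end{equation}
By \eqref{Lambda}, $M$ is regular.
\end{proof}

\subsection{Nonuniqueness}

\begin{proof}[Proof of Proposition \ref{nonunique}]
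Fix $\gamma\in(\frac{2n}{2n-\alpha},\gamma_c)$. For $\ve>0$, let $p_\ve=\rho^2(1+\rho)^{\gamma-2}+\ve\rho^2$. This law is convex and satisfies (P1)--(P2) with $\gamma_1=2$ and $\I=(0,\infty)$. Its internal energy obeys
\[
\frac{(\rho^\gamma-\rho)_+}{\gamma-1}\le h_\ve(\rho)-\ve\rho^2\le\frac{\rho^\gamma}{\gamma-1}.
\]
Every minimizer has $U<P$. If a minimizer of mass $M\le1$ has $P=1$, then $\int\rho^\gamma\le2$, and \eqref{HLS} with $q=\gamma$ bounds $M$ from below. So there is $M_1>0$, independent of $\ve$, such that no minimizer of mass $M\le M_1$ has $P=1$.

Since $\gamma-1<\beta$, concentrating a bounded density of mass $M_1$ drives the energy for $\ve=0$ to $-\infty$. We may thus fix $\ve>0$ with $g(M_1)<-1$. Then minimizers of mass $M_1$ have $P>1$. On the other hand, \eqref{HLS} with $q=2$ gives $\ve\int\rho^2<P\le CM^{2-2\beta}(\int\rho^2)^\beta$ for minimizers, so $P<1$ for small $M$.

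Consider the masses in $(0,M_1]$ having a minimizer with $P<1$, and those having one with $P>1$. These two sets are nonempty and cover $(0,M_1]$. They are relatively closed by Lemma \ref{basic}(b), so they intersect. A common point lies in $\cN$ by Lemma \ref{basic}(c).
\end{proof}

\section{Stability of Steady States for General Pressure Laws}\label{sec4}

In this section, (P1)--(P2) hold, $M\in\I$, and $\br\in\cS_M$ is fixed, with $\{\br>0\}=B_R$. Set
\[
\vartheta=\min\Big\{1,\frac1{\gamma_1-1}\Big\}>\alpha+1-n,\qquad V=f'(\bw)\one_{B_R}.
\]
By (P2), $f'(w)\le Cw^{\vartheta-1}$ for $w$ in bounded subsets of $(0,\infty)$. In particular, $f$ is locally $\vartheta$-H\"older continuous. In $B_R$ we have $V=1/h''(\br)>0$.

\subsection{Relative Entropy Estimates}

\begin{lemma}\label{hopf}
We have $|\bw(x)|\ge c\,\big||x|-R\big|$ on $B_{2R}$. Moreover, $\bw\in C^1\cap W^{1,\infty}(\R^n)$ and $\nabla\br=V\nabla\bw\in L^1$.
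\end{lemma}

\begin{proof}
Let $\rho_1=(\br-\br|_{|x|=R/2})_+$. It is nonzero and supported in $\overline{B_{R/2}}$, so the radial derivative of $K*\rho_1$ is at most $-c$ for $\frac34R\le|x|\le2R$. The function $K*(\br-\rho_1)$ is radially nonincreasing. Since $\bw$ is strictly decreasing and vanishes on $\partial B_R$, the first claim follows.

If $\alpha<n-1$, then $\nabla K\in L^1_{\rm loc}$ and $\bw\in C^1$. If $\alpha\ge n-1$, we use the estimates for Riesz potentials in \cite[Propositions 2.8--2.9]{Sil}. For $0\le b<1$, convolution with $K$ maps compactly supported $C^{0,b}$ functions into $C^{0,b'}$ for $b'<\min\{1,b+n-\alpha\}$, and into $C^1$ if $b+n-\alpha>1$. Now $\bw\in C^{0,b}$ implies $\br\in C^{0,\vartheta b}$. So each iteration improves the exponent of $\bw$ by almost $\vartheta+n-\alpha-1>0$, and we reach $C^1$ in finitely many steps. The formula for $\nabla\br$ follows because $\br$ is continuous, radially monotone, and $C^1$ in $B_R$.
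\end{proof}

\begin{remark}\label{range}
The first claim does not use the upper bound on $\gamma_1$, and it gives $\br\ge c(R-|x|)_+^{1/(\gamma_1-1)}$. For $\alpha\ge n-1$, a steady state in the sense of \cite[Definition 2.5]{CCCY} must lie in $C^{0,b}$ for some $b>\alpha+1-n$. Thus the bound on $\gamma_1$ in (P2) is necessary for $\br$ to be a steady state in that sense.
\end{remark}

Let $F(w)=\int_0^wf$ be the Legendre transform of $h$, and set $\Psi(x,s)=F(\bw+s)-F(\bw)-s\br$. With $\phi=\rho-\br$, Young's inequality gives
\begin{equation}\label{young}
\mathfrak h:=h(\rho)-h(\br)-\bw\phi\ \ge\ s\phi-\Psi(x,s)\qquad\text{for all }s\in\R .
\end{equation}
Let $s_0$ be the value of $|\bw|$ on $\partial B_{2R}$. For $|s|\le s_0$, we have $\Psi(x,s)=0$ outside $B_{2R}$. Inside $B_{2R}$ we have $|f(\bw+s)-f(\bw)|\le C|\bw|^{\vartheta-1}|s|$: use the bound on $f'$ if $|s|\le|\bw|/2$, and the H\"older continuity otherwise. By Lemma \ref{hopf}, for $C_1$ large,
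\begin{equation}\label{W}
V\le W,\qquad 0\le\Psi(x,s)\le\tfrac12Ws^2\quad(|s|\le s_0),\qquad W:=C_1\big||x|-R\big|^{\vartheta-1}\one_{B_{2R}} .
\end{equation}
We also take $C_1$ so large that $W\ge\ell/s_0$ on $B_{2R}$, where $\ell=\|\br\|_\infty+1$.

We have $\int_{B_r(x)}W\le Cr^{n+\vartheta-1}$ for all $x$ and $r\le1$, and $n+\vartheta-1>\alpha$. A dyadic decomposition therefore shows that
\begin{equation}\label{kato}
\|(K-L)_+*W\|_\infty\to0\qquad\text{as }L\to\infty .
\end{equation}
Consequently, $D$ is a compact form on $L^2(B_{2R},W^{-1}\dd x)$. Indeed, the part with kernel $\min\{K,L\}$ is Hilbert--Schmidt since $W\in L^1$, and the remainder has small norm by \eqref{kato} and Schur's test.

\begin{lemma}\label{split}
Let $\rho\ge0$ be integrable, with $H=H(\rho\mid\br)<\infty$. Write $\phi=\rho-\br=\phi^1+\phi^2$, where $\phi^1=\phi\one_{\{|x|<2R,\ \rho\le\ell\}}$. Then $\phi^2\ge0$ and
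\[
\int_{B_{2R}}\frac{(\phi^1)^2}{W}+\int\big(\phi^2+(\phi^2)^{\gamma_c}\big)\le CH,\qquad P(\phi^2)\le CH\|\phi^2\|_1^{1-\beta}\le CH^{2-\beta}.
\]
In particular,
\begin{equation}\label{L1}
\|\phi\|_1\le C(H^{1/2}+H),\qquad P(\phi)\le CH\big(1+\|\rho\|_1^{1-\beta}\big).
\end{equation}
\end{lemma}

\begin{proof}
Where $|x|<2R$ and $\rho\le\ell$, take $s=\phi/W$ in \eqref{young}. By \eqref{W}, this gives $\mathfrak h\ge|\phi|^2/(2W)$. Where $|x|\ge2R$, we have $\mathfrak h\ge h(\rho)+s_0\rho\ge c(\rho+\rho^{\gamma_c})$ by (P1). Where $\rho>\ell$, convexity and (P1) give
\[
\mathfrak h\ge h(\rho)-h(\ell-1)-h'(\ell-1)(\rho-\ell+1)\ge c\rho^{\gamma_c}\ge c\rho .
\]
This proves the first estimate. The others follow from \eqref{HLS}, the Cauchy--Schwarz inequality, and the boundedness of $D$ on $L^2(W^{-1})$.
\end{proof}

\begin{remark}\label{norms}
Since $|\phi^1|\le\ell$, interpolation shows that $\|\phi\|_{2n/(2n-\alpha)}\to0$ as $H\to0$. So Theorem \ref{main}(a) also gives stability in the distance of \cite[Theorem 2.9]{CCCY}.
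\end{remark}

\subsection{The Second Variation}
Let $Y=L^2(B_R,V^{-1}\dd x)$, let $Y_0=\{\psi\in Y:\int\psi=0\}$, and set
\[
q(\phi,\psi)=\int_{B_R}\frac{\phi\psi}{V}-D(\phi,\psi),\qquad q(\psi)=q(\psi,\psi).
\]
If $\psi\in Y_0$ is bounded with compact support in $B_R$, then $0\le\df(\br+\ve\psi)=\frac{\ve^2}2q(\psi)+o(\ve^2)$. By density,
\begin{equation}\label{qpos}
q\ge0\qquad\text{on }Y_0 .
\end{equation}
Let $\chi(x)=e^{-|x|^2}$.

\begin{lemma}\label{null}
If $\phi\in Y_0$ satisfies $q(\phi)=0$, $\int\phi\nabla\chi=0$, and $D(\br,\phi)=0$, then $\phi=0$.
\end{lemma}

\begin{proof}
By \eqref{qpos}, the null vectors of $q$ in $Y_0$ form a linear space, and $q(\phi,\psi)=0$ for all $\psi\in Y_0$. Also, $\int\phi=0$ and $D(\br,\phi)=0$ give
\begin{equation}\label{orth}
\int\phi\,\bw=0 .
\end{equation}

\smallskip\noindent\textbf{1. Radial symmetry.}
Let $e$ be a unit vector and $x^e$ the reflection of $x$ across $e^\perp$. The function $\psi(x)=\phi(x)-\phi(x^e)$ is a null vector, and
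\[
D(\psi,\psi)=2\iint_{\{x\cdot e>0,\ y\cdot e>0\}}\big(K(x-y)-K(x-y^e)\big)\psi(x)\psi(y).
\]
The kernel is positive. If $\psi$ changed sign in $\{x\cdot e>0\}$, then $|\psi|\operatorname{sgn}(x\cdot e)\in Y_0$ would violate \eqref{qpos}. So $\psi\,\partial_e\chi$ has one sign. Its integral is zero, hence $\psi=0$. As $e$ is arbitrary, $\phi$ is radial.

\smallskip\noindent\textbf{2. The linearized equation.}
Let $z=K*\phi$. Then $\phi=V(z+c_0)$ for a constant $c_0$. Differentiating $K*(\br(\lambda\,\cdot))=\lambda^{\alpha-n}(K*\br)(\lambda\,\cdot)$ at $\lambda=1$ gives
\[
K*(x\cdot\nabla\br)=x\cdot\nabla\bw-(n-\alpha)K*\br .
\]
By Lemma \ref{hopf}, $x\cdot\nabla\br=V\,x\cdot\nabla\bw\in Y$. Therefore
\[
-nMc_0=q(\phi,x\cdot\nabla\br)=(n-\alpha)D(\br,\phi)=0 ,
\]
and so $\phi=Vz$.

By \eqref{kato}, for large $L$ the operator $\mathcal T\zeta=(K-L)_+*(V\zeta)$ has norm at most $\frac12$ on both $L^\infty(B_R)$ and $L^2(B_R,V\dd x)$. Hence $z=(1-\mathcal T)^{-1}(\min\{K,L\}*\phi)$ is bounded on $B_R$. Thus $|\phi|\le CW$, and $z$ is continuous by \eqref{kato}. Set $m(r)=\int_{B_r}\phi$, so that $m(0)=m(R)=0$.

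\smallskip\noindent\textbf{3. The case $\alpha<n-2$.}
Let $\phi_1=\phi\one_{\{m(|x|)>0\}}$ and $\phi_2=\phi-\phi_1$. Their cumulative masses are $m_1=\max\{m,0\}$ and $m_2=\min\{m,0\}$, so $\phi_i\in Y_0$. Let $X_i=m_i(|x|)\,x/(|\mathbb S^{n-1}||x|^n)$. These fields are bounded, compactly supported, and curl-free, and $\operatorname{div}X_i=\phi_i$. Since $-\Delta K=(n-2-\alpha)|x|^{-\alpha-2}$, Plancherel's theorem gives
\[
D(\phi_1,\phi_2)=(n-2-\alpha)\iint\frac{X_1(x)\cdot X_2(y)}{|x-y|^{\alpha+2}} .
\]
The average of $x\cdot y\,|x-y|^{-\alpha-2}$ over a sphere $|y|=r$ is positive for $x\neq0$, as one sees by pairing $y$ with $-y$. If $m$ changed sign, we would thus have $D(\phi_1,\phi_2)<0$ and
\[
q(\phi_1-\phi_2)=q(\phi)+4D(\phi_1,\phi_2)<0,
\]
contrary to \eqref{qpos}. So $m$ has one sign. By \eqref{orth}, $\int_0^Rm\dd\bw=0$. Since $\bw$ is strictly decreasing, $m=0$ and $\phi=0$.

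\smallskip\noindent\textbf{4. The case $\alpha=n-2$.}
By Newton's theorem, $z(R)=0$ and $z'(r)=-r^{1-n}m(r)$, while $m(r)=-\int_{B_R\setminus B_r}Vz$. Since $V\in L^1$, Gr\"onwall's inequality, applied inward from $r=R$, gives $z=0$. Hence $\phi=0$.

\smallskip\noindent\textbf{5. The case $\alpha>n-2$.}
Suppose that $\phi\ne0$. For $|\psi|\le CW$, define on the closed half-space $\{s\ge0\}\subset\R^{n+1}$
\[
Z_\psi(x,s)=\frac1\alpha\int\big(|x-y|^2+s^2\big)^{-\alpha/2}\psi(y)\dd y .
\]
This function is continuous by \eqref{kato}, real analytic for $s>0$, and tends to zero at infinity. It is the Caffarelli--Silvestre extension \cite{CS} of $K*\psi$. Thus, with $a=\alpha+1-n\in(-1,1)$ and a suitable normalization of the inner product $\langle Z,Z'\rangle=c\int s^a\nabla Z\cdot\nabla Z'$,
\begin{equation}\label{ext}
\langle Z_\psi,Z'\rangle=\int\psi\,Z'(\cdot,0),\qquad \langle Z_\psi,Z_\psi\rangle=D(\psi,\psi),
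\end{equation}
for all $Z'$ in the associated homogeneous Sobolev space. Let $Z=Z_\phi$.

We claim that $\{Z\ne0\}$ has at most two components. Suppose that $\Omega_1,\Omega_2,\Omega_3$ are three of them. Each $Z\one_{\Omega_i}$ lies in the Sobolev space, as the limit of the compactly supported functions $\operatorname{sgn}(Z)(|Z|-\ve)_+\one_{\Omega_i}$. Choose a nontrivial combination $Z'=a_1Z\one_{\Omega_1}+a_2Z\one_{\Omega_2}$ such that $\psi=VZ'(\cdot,0)$ has integral zero. By \eqref{ext} and $\phi=Vz$,
\[
\langle Z',Z'\rangle=\sum_{i=1}^2a_i^2\langle Z,Z\one_{\Omega_i}\rangle=\int VZ'(\cdot,0)^2=\langle Z_\psi,Z'\rangle .
\]
Hence $\langle Z_\psi-Z',Z_\psi-Z'\rangle=-q(\psi)\le0$, and $Z'=Z_\psi$ is analytic for $s>0$. But $Z'$ vanishes on $\Omega_3$ and is not identically zero. This contradiction proves the claim.

Next, $\operatorname{div}(s^a\nabla Z)=0$ for $s>0$, and the total flux through $\{s=0\}$ is a multiple of $\int\phi=0$. So the $s^a$-weighted mean of $Z$ over the centered hemisphere of radius $r>R$ does not depend on $r$. It tends to zero, so it is zero. By analyticity, $Z$ cannot vanish outside a ball. Therefore $\{Z>0\}$ and $\{Z<0\}$ are both unbounded, and by the claim both are connected.

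View these sets in the quarter-plane with coordinates $(|x|,s)$. Suppose that $z$ had alternating signs at radii $0<r_1<r_2<r_3<R$. An arc joining $(r_1,0)$ to $(r_3,0)$ in one of the sets would separate $(r_2,0)$ from infinity, and the other set would be bounded. Hence $\phi=Vz$ changes sign at most once, and there is $r_0\in[0,R]$ such that $\phi\,(\bw-\bw|_{|x|=r_0})$ has one sign. Its integral vanishes by \eqref{orth}, so $\phi=0$, a contradiction.
\end{proof}

The next estimate holds at every minimizer and for every admissible mass.

\begin{proposition}\label{local}
There is $A\ge1$ such that, whenever $H(\rho\mid\br)\le1/A$,
\[
\inf_yH(\rho\mid T^y\br)\le A\,\df(\rho)+A^2\big((\|\rho\|_1-M)^2+(P(\rho)-P(\br))^2\big).
\]
\end{proposition}

\begin{proof}
Suppose that $\rho_k$ violates the inequality with $A=k$. By \eqref{L1}, $\rho_k\to\br$ in $L^1$. The function $\chi*\br$ has its only maximum at the origin, so maximum points $y_k$ of $\chi*\rho_k$ tend to $0$. Replace $\rho_k$ by $T^{y_k}\rho_k$. Then $\int(\rho_k-\br)\nabla\chi=0$. Since $\bw$ is Lipschitz, we still have $\ve_k^2:=H(\rho_k\mid\br)\to0$. Moreover,
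\[
\ve_k^2>k\,\df(\rho_k)+k^2\big((\|\rho_k\|_1-M)^2+(P(\rho_k)-P(\br))^2\big),
\]
and in particular $\ve_k>0$. By \eqref{deficit} and \eqref{L1}, $\df(\rho_k)\ge-C\ve_k^2$. So $\phi_k=(\rho_k-\br)/\ve_k$ satisfies
\begin{equation}\label{limits}
\int\phi_k\to0,\qquad D(\br,\phi_k)+\ve_kP(\phi_k)\to0,\qquad P(\phi_k)\ge1-\frac1k .
\end{equation}
Split $\phi_k=\phi_k^1+\phi_k^2$ as in Lemma \ref{split}. Then $\|\phi_k^2\|_1+P(\phi_k^2)\to0$. Along a subsequence, $\phi_k^1\rightharpoonup\phi$ in $L^2(B_{2R},W^{-1})$. Since $W\in L^1$ and $D$ is compact on that space, $\int\zeta\phi_k\to\int\zeta\phi$ for all $\zeta\in L^\infty$, and $P(\phi_k)\to P(\phi)$. By \eqref{limits},
\[
\int\phi=0,\qquad\int\phi\nabla\chi=0,\qquad D(\br,\phi)=0,\qquad P(\phi)\ge1 .
\]

For $\zeta\in L^\infty$, take $s=\ve_k\zeta(x)$ in \eqref{young} and integrate:
\[
\int\zeta\phi_k\le1+\ve_k^{-2}\int\Psi(x,\ve_k\zeta).
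\]
By \eqref{W} and dominated convergence, $\int\zeta\phi\le1+\frac12\int V\zeta^2$. Optimizing over $\zeta$ shows that $\phi=0$ outside $B_R$ and $\int_{B_R}\phi^2/V\le2$. Thus $\phi\in Y_0$ and $q(\phi)\le0$. By \eqref{qpos} and Lemma \ref{null}, $\phi=0$. This contradicts $P(\phi)\ge1$.
\end{proof}

\begin{corollary}\label{localreg}
If $M$ is regular, there are $\delta,C_0,C>0$ such that, whenever $H(\rho\mid\br)\le\delta$,
\[
\inf_yH(\rho\mid T^y\br)\le C\big(\df(\rho)+C_0(\|\rho\|_1-M)^2\big).
\]
\end{corollary}

\begin{proof}
By \eqref{regular} and Lemma \ref{basic}(c), $\df(\varrho)\ge-C_0(\|\varrho\|_1-M)^2$ for all $\varrho$ of mass near $M$. In particular, $X:=\df(\rho)+(C_0+1)(\|\rho\|_1-M)^2\ge(\|\rho\|_1-M)^2$. Now take $\varrho=\rho^{1+s}$, the dilation from \eqref{Lambda}, with $|s|$ small. Use $(1+s)^{2-\beta}-(1+s)\ge(1-\beta)s$ and $g(M)+\mu M=(1-\beta)P(\br)$ to obtain
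\[
-C\big(s^2+(\|\rho\|_1-M)^2\big)\le\df(\rho^{1+s})\le(1+s)\,\df(\rho)-(1-\beta)s\big(P(\rho)-P(\br)\big).
\]
The difference $P(\rho)-P(\br)$ is bounded by \eqref{L1}. Choosing $s$ to be a small positive multiple of it gives $(P(\rho)-P(\br))^2\le CX$. The claim follows from Proposition \ref{local}, after renaming $C_0+1$ as $C_0$.
\end{proof}

\subsection{Stability of the Global Minimizers}
Let $\|\phi\|_*=\sup\{\int\phi\varphi:\varphi\in C^1,\ \|\varphi\|_\infty+\|\nabla\varphi\|_\infty\le1\}$. A finite-energy solution has $\|\M(t)\|_1^2\le2\|\rho(t)\|_1E_{\rm k}(t)$. Testing the continuity equation with cutoffs of $\varphi$ shows that mass is conserved and that
\begin{equation}\label{lip}
\|\rho(t)-\rho(t')\|_*\le\int_{t'}^{t}\sqrt{2\|\rho_0\|_1E_{\rm k}(s)}\dd s
\end{equation}
for all $t'<t$ in a set of full measure containing $0$.

\begin{proof}[Proof of Theorem \ref{main}]
(a) By Lemma \ref{basic}(c), any two elements of $\cS_M$ have the same mass, the same $\G$, and the same $P$. If $\cS_M$ were infinite, Lemma \ref{basic}(b) would give distinct $\rho_k\in\cS_M$, suitable translates of which converge in relative entropy to some $\tilde\rho\in\cS_M$. By Proposition \ref{local} at $\tilde\rho$ and \eqref{L1}, $\rho_k$ would be a translate of $\tilde\rho$ for large $k$. Both are radial, so $\rho_k=\tilde\rho$, a contradiction. Thus $\cS_M$ is finite. The translation orbits of two different elements are at positive $\|\cdot\|_*$-distance, because $\|\tilde\rho_1-T^y\tilde\rho_2\|_*$ is continuous and positive in $y$, and stays away from zero as $|y|\to\infty$.

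Let $\epsilon^2=\E(0\mid\br)$ be small, and let $M'=\|\rho_0\|_1$. By \eqref{L1}, $|M'-M|\le C\epsilon$. The energy inequality and \eqref{deficit} give
\begin{equation}\label{energy}
E_{\rm k}(t)+\df(\rho(t))\le E_{\rm k}(0)+\df(\rho_0)\le\epsilon^2\qquad\text{for a.e. }t .
\end{equation}
Hence $g(M')\le\G(\rho(t))\le E(t)\le g(M)+C\epsilon$. By the continuity of $g$ and Lemma \ref{basic}(b),
\[
E_{\rm k}(t)+\min_{\tilde\rho\in\cS_M}\inf_yH(\rho(t)\mid T^y\tilde\rho)\to0\qquad\text{as }\epsilon\to0,
\]
uniformly in a.e.\ $t$ and in the solution. By \eqref{L1} and \eqref{lip}, $\rho(t)$ cannot pass from a neighborhood of one orbit to that of another. So it stays near the orbit of $\br$.

\smallskip
(b) Write $d(\rho)$ for the minimum in \eqref{coercive}. By \eqref{sub}, $d(\rho)\le U(\rho)+C\le C(1+\G(\rho)-g(M))$ on $X_M$. So a sequence along which $(\G-g(M))/d\to0$ is minimizing. If $M$ is regular, Lemma \ref{basic}(b) and Corollary \ref{localreg} exclude such a sequence, which proves \eqref{coercive}.

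Conversely, assume \eqref{coercive}. By \eqref{L1}, $|P(\rho)-P(\br)|\le C(d^{1/2}+d)$ on $X_M$. Therefore
\[
(U-\tau P)(\rho)\ge g(M)-(\tau-1)P(\br)+cd-C|\tau-1|(d^{1/2}+d).
\]
Minimizing over $d\ge0$ gives \eqref{Lreg}, so $M$ is regular.

\smallskip
(c) By (a), for small $\epsilon$ and a.e.\ $t$, Corollary \ref{localreg} applies to a translate of $\rho(t)$. It shows in particular that $\df(\rho(t))\ge-C\epsilon^2$. Together with \eqref{energy}, it gives the first bound in \eqref{uniform}.

For the second, we may assume $\epsilon>0$, since otherwise $\rho(t)=\br$ by \eqref{lip}. Choose $y=y(t)$ with $\E(t\mid T^y\br)\le C\epsilon^2$. By \eqref{L1} and \eqref{lip}, $\|T^y\br-\br\|_*\le C(1+t)\epsilon$. Testing with a cutoff of $x\cdot y/|y|$ if $|y|\le1$, and using continuity in $y$ otherwise, we see that $\|T^y\br-\br\|_*\ge c\min\{1,|y|\}$. Lemma \ref{hopf} now gives
\[
2P(T^y\br-\br)\le\|T^y\br-\br\|_1\|T^y\bw-\bw\|_\infty\le C\min\{1,|y|^2\}\le C(1+t)^2\epsilon^2 .
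\]
By \eqref{deficit}, \eqref{energy}, and \eqref{L1},
\[
\E(t\mid\br)\le\epsilon^2+P(\rho(t)-\br)\le\epsilon^2+2P(\rho(t)-T^y\br)+2P(T^y\br-\br)\le C(1+t)^2\epsilon^2 .
\]

Finally, suppose that $\sup\I=\infty$ and $\delta\le\E(0\mid\br)\le B$. By \eqref{L1}, $M'$ and $E(0)$ are at most $C(B)$. Then \eqref{sub} and the energy inequality give $\E(t\mid\br)\le C(B)\le C(B)\delta^{-1}\E(0\mid\br)$.
\end{proof}

\section{Instability for $\frac{2n}{2n-\alpha}<\gamma\le\frac{n+\alpha}{n}$}\label{sec5}

Here $p=a_0\rho^\gamma$, so $\nu\le\alpha$. We write $U(t)$, $P(t)$, and $Q(t)$ for the values at $\rho(t)$.

\begin{lemma}\label{trap}
Under the assumptions of Theorem \ref{disp}, there is $\delta\in(0,1]$ such that $Q(t)\ge\delta U(t)$ for a.e.\ $t>0$.
\end{lemma}

\begin{proof}
In case (ii), \eqref{HLS} gives $P\le(M/M_c)^{1-\beta}U$, and $Q=\alpha(U-P)$.

In case (i), let $C_M$ be the best constant in $P\le C_MU^{\alpha/\nu}$ on $X_M$. Set $\Upsilon(s)=(s/C_M)^{\nu/\alpha}-s$, and let $P_*$ be its maximum point. Along the mass-preserving dilations of a density $\varrho$, the ratio $P/U^{\alpha/\nu}$ is constant, and $\G$ is maximal exactly where $Q=0$. Taking the infimum over $\varrho$ gives
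\[
E_*(M)=\Upsilon(P_*)=\Big(\frac\alpha\nu-1\Big)P_* .
\]
Since $Q(\rho_0)>0$, we have $(\frac\alpha\nu-1)P(0)<\G(\rho_0)<E_*(M)$. Thus $P(0)<P_*$. Also, $\Upsilon(P(t))\le E(0)<\Upsilon(P_*)$ for a.e.\ $t$.

The function $P(t)$ has a continuous representative that takes the value $P(\rho_0)$ at $t=0$. Indeed, the contribution of the bounded Lipschitz kernel $\min\{K,L\}$ is locally Lipschitz in $t$ by \eqref{lip}. By Young's inequality, the remainder is at most $\|(K-L)_+\|_r\|\rho(t)\|_\gamma^2$, where $\frac1r=2-\frac2\gamma>\beta$. This tends to zero as $L\to\infty$, locally uniformly in $t$.

It follows that $P(t)\le P_1$ for some $P_1<P_*$. Since $U\ge(P/C_M)^{\nu/\alpha}$, we conclude that $\alpha P/(\nu U)\le(P_1/P_*)^{1-\nu/\alpha}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disp}]
\textbf{1. The virial identity.}
Test the continuity equation with $\varphi_L=L^2|x|^2/(L^2+|x|^2)$, which satisfies $|\nabla\varphi_L|\le2\sqrt{\varphi_L}$. Letting $L\to\infty$ shows that $J$ is locally bounded and $J'=2\int x\cdot\M$. Next test the momentum equation with cutoffs of the field $x$ whose gradients are uniformly bounded. Dominated convergence gives $J\in W^{2,\infty}_{\rm loc}$ and
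\begin{equation}\label{virial}
J''=4E_{\rm k}+2Q,\qquad (J')^2\le8JE_{\rm k} .
\end{equation}
By Lemma \ref{trap}, the free energy $G=U-P$ satisfies
\begin{equation}\label{GQ}
\frac\delta\alpha U\le G\le U,\qquad Q\ge\delta G .
\end{equation}
At least half of the mass lies in the centered ball of radius $\sqrt{2J/M}$. So H\"older's inequality gives $U\ge cJ^{-\nu/2}$.

\smallskip\noindent\textbf{2. Linear spreading.}
Let $X=\sqrt J$. By \eqref{virial} and \eqref{GQ},
\[
X''\ge\frac QX\ge cX^{-1-\nu},\qquad (X')^2\le2E_{\rm k}\le2E(0).
\]
If $X'\le0$ for all times, then $X$ is bounded and $X''\ge c>0$, which is absurd. So the nondecreasing function $X'$ has a limit in $(0,\sqrt{2E(0)}\,]$. This proves the first assertion and the lower bound in \eqref{decay}.

\smallskip\noindent\textbf{3. Decay.}
Suppose that $E$ is nonincreasing, and set
\[
\Pi(t)=\frac12J-\frac t2J'+t^2E(t)=\frac12\int\Big|x\sqrt\rho-t\frac{\M}{\sqrt\rho}\Big|^2+t^2G\ \ge\ t^2G .
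\]
By \eqref{virial}, $\Pi'\le t(2G-Q)$ in the sense of measures. By \eqref{GQ}, $\Pi'\le(2-\delta)\Pi/t$, and hence $U\le Ct^{-\delta}$ for $t\ge1$. Now
\[
2G-Q=(2-\nu)G+(\alpha-\nu)P .
\]
The last term vanishes in case (ii). In case (i), $P\le C_MU^{\alpha/\nu}\le Ct^{-\kappa}G$ with $\kappa=\delta(\frac\alpha\nu-1)>0$. In both cases, for some $\kappa>0$,
\[
\Pi'\le\big((2-\nu)_++Ct^{-\kappa}\big)\frac\Pi t\qquad\text{for }t\ge1 .
\]
So $\Pi\le Ct^{(2-\nu)_+}$, which is the upper bound in \eqref{decay}. Finally, $J''=4E(t)+O(U(t))$, and therefore $J(t)/t^2\to2\lim_{t\to\infty}E(t)$.
\end{proof}

\begin{remark}
For $\gamma=\gamma_c$, the right side of \eqref{tangent} equals $U(\rho)$. So every radial equilibrium $\br$ is an optimizer in \eqref{HLS} and has mass $M_c$. Theorem \ref{disp}(ii) then applies to every finite-energy solution with data $((1-\ve)\br,0)$, $0<\ve<1$. Hence the condition $\gamma>\gamma_c$ in Corollary \ref{poly} cannot be relaxed to $\gamma\ge\gamma_c$.
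\end{remark}

\end{document}
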